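\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Y{\mathbf{Y}}
\def\B{\mathbf{B}}
\def\G{\mathbf{G}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cX{\mathcal{X}}
\def\cD{\mathcal{D}}
\def\g{\mathfrak{g}}
\def\Tr{{\rm Tr}}
\def\End{{\rm End}}
\def\Hilb{{\rm Hilb}}
\def\pp{{\rm pp}}
\def\ov{\overline}
\def\ot{\otimes}
\def\si{\sigma}
\def\om{\omega}
\def\la{\lambda}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{Maximality of Bethe subalgebras in braided Yangians\\ and Gaudin-type algebras}
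\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurevich, Saponov and Slinkin proved that the Bethe subalgebra of the braided Yangian of an even symmetry is commutative. We show that for every
skew-invertible Hecke symmetry, of any bi-rank $(m|n)$ and with $q$ not a root of unity, this subalgebra is the whole centralizer of the first elementary
symmetric polynomial. Hence it is maximal commutative. It has a basis labelled by plane partitions with a pit. For involutive symmetries we prove the
corresponding maximality theorems in the Gaudin-type algebra and in the rational Yangian. As an application, we determine the center of the affine vertex
superalgebra of $gl(m|n)$ at the critical level for all $m$ and $n$.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 81R50, 17B37, 82B23

\section{Introduction}

Fix a finite dimensional complex vector space $V$ and an operator $R\in\End(V^{\ot2})$ such that
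$$
R_1R_2R_1=R_2R_1R_2,\qquad (R-qI)(R+q^{-1}I)=0.
$$
Here $R_i$ is $R$ acting on the factors $i$ and $i+1$ of a tensor power of $V$. We call $R$ a {\em Hecke symmetry} if $q$ is not a root of unity, and an
{\em involutive symmetry} if $q=1$. All our symmetries are {\em skew-invertible}: for some $\Psi$ the operator $\Tr_{(2)}R_{12}\Psi_{23}$ is the flip $P_{13}$.
Such a symmetry has a {\em bi-rank} $(m|n)$, which generalizes the super-dimension (see \cite{GPS}). It is called {\em even} if $n=0$.

Put $\om=q-q^{-1}$. In the Hecke and involutive cases respectively, let
$$
R(u,v)=R-\frac{\om u}{u-v}\,I,\qquad R(u,v)=R-\frac{1}{u-v}\,I .
$$
These {\em trigonometric} and {\em rational} $R$-matrices satisfy
\be
R_i(u,v)R_j(u,w)R_i(v,w)=R_j(v,w)R_i(u,w)R_j(u,v),\qquad |i-j|=1. \label{YB}
\ee
The {\em braided Yangian} $\Y(R)$ of \cite{GS} is generated by the entries of the coefficients of a matrix series $L(u)=I+\sum_{r\ge1}L[r]u^{-r}$, with the relations
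\be
R_1(u,v)L_{\ov1}(u)L_{\ov2}(v)=L_{\ov1}(v)L_{\ov2}(u)R_1(u,v), \label{rel}
\ee
where $L_{\ov1}=L_1$ and $L_{\ov{k+1}}=R_kL_{\ov k}R_k^{-1}$.

The main theorem of Gurevich, Saponov and Slinkin \cite{GSS} states that for an even $R$ the quantum elementary symmetric polynomials $e_k(u)$ commute.
Their coefficients generate the {\em Bethe subalgebra} $\B(R)$. An extension to compatible pairs of braidings is stated in \cite{GST}. For the standard
symmetries, such commuting families come from quantum affine algebras and superalgebras at the critical level \cite{FJMR,JLZ}.

These results do not say how large $\B(R)$ is. The answers known to us concern the classical symmetries. In Drinfeld's Yangians, maximality was proved by
Nazarov and Olshanski \cite{NO} for a regular twist, and by Ilin and Rybnikov \cite{IR} inside the invariants when there is no twist. Rybnikov \cite{Ry}
characterized the Feigin--Frenkel center of a simple Lie algebra as a centralizer. For $gl(m|n)$, generators of this center were proposed by Molev and
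Ragoucy \cite{MR}, and its character by Molev and Mukhin \cite{MM}. Their conjectures were proved for $gl(1|1)$ in \cite{MM} and for $gl(m|1)$ by
Adamovi\'c, Feigin and Nakatsuka \cite{AFN}.

Let $\pp_{m|n}(d)$ be the number of plane partitions of $d$ with a {\em pit}, that is a zero entry, at the position $(m+1,n+1)$. We prove the following for
every bi-rank.
\begin{itemize}
\item If $R$ is a Hecke symmetry, $\B(R)$ is the centralizer of $e_1(u)$ in $\Y(R)$, so it is maximal commutative. Its component of degree $d$ has
dimension $\pp_{m|n}(d)$ (Theorem \ref{main}). Any $q$ that is not a root of unity is allowed.
\item If $R$ is involutive, the same holds in the Gaudin-type algebra of \cite{GSS}, with the quadratic Hamiltonians in place of $e_1(u)$ (Theorem
\ref{gaudin}). This proves the above conjectures for all $gl(m|n)$ (Corollary \ref{FF}).
\item In the rational Yangian, $\B(R)$ is maximal commutative in the centralizer of $L[1]$ (Theorem \ref{rat}).
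\end{itemize}
Yangians attached to other compatible pairs, such as those of RTT type, are not treated here.

The paper is arranged as follows. Section 2 collects the properties of $R$ and checks commutativity. In Section 3 we realize $\Y(R)$ faithfully on spin
chains. Section 4 contains the main theorem. Its proof uses the degeneration of transfer matrices to Jucys--Murphy elements, a device known from
\cite{MTV,IK}. Gaudin-type algebras are the subject of Section 5, and rational Yangians that of Section 6.

\section{Bethe subalgebras for an arbitrary bi-rank}

We need the following known facts. The first two are in \cite{GPS}, and the third is standard Hecke algebra theory (see e.g.\ \cite{GP}).
\begin{itemize}
\item There is an invertible matrix $C$ such that $C_1C_2$ commutes with $R$ and the $R$-trace $\Tr_{R(k)}X=\Tr_{(k)}(C_kX)$ satisfies
\be
\Tr_{R(2)}R_1=I,\qquad \Tr_{R(k+1)}R_k^{\pm1}XR_k^{\mp1}=\Tr_{R(k)}X \label{tr}
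\ee
for any matrix $X$ in $V^{\ot k}$. Moreover $\Tr\,C=q^{n-m}(m-n)_q$, where $k_q=(q^k-q^{-k})/\om$. We write $\Tr_R$ for the $R$-trace over all matrix spaces.
It is cyclic with respect to polynomials in the $R_i$.
\item The $R_i$ represent the semisimple Hecke algebra $H_k$ in $V^{\ot k}$. The central idempotent $E_\la$, $\la\vdash k$, acts nontrivially if and only if
$\la_{m+1}\le n$. We then say that $\la$ lies {\em in the hook}. Thus the image $\ov H_k$ of $H_k$ depends only on $q,m,n$.
\item Let $E_{\sf t}$ be the primitive idempotents attached to standard tableaux, and let
$J_j=\sum_{i<j}R_{j-1}\cdots R_{i+1}R_iR_{i+1}\cdots R_{j-1}$ be the Jucys--Murphy elements. An element of $\ov H_k$ commuting with all $J_j$ has the form
$\sum c_{\sf t}E_{\sf t}$, summed over tableaux with shape in the hook. If it also commutes with $R_i$, then $c_{\sf t}=c_{\sf t'}$ whenever ${\sf t},{\sf t'}$
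differ by exchanging $i$ and $i+1$. The element $\Omega_k=\sum_{w\in S_k}R_wR_{w^{-1}}$ is central and invertible.
\end{itemize}
Since $H_{k+1}=H_k\oplus H_kR_kH_k$, the partial trace $\Tr_{R(k+1)}$ on $\ov H_{k+1}$ is induced by a map $H_{k+1}\to H_k$ that depends only on $q$ and
$m-n$. We refer to this as {\em universality}.

\begin{lemma}\label{span}
The entries of $R$ with respect to either factor span $\End(V)$. The products $XR_k\cdots R_1Y_1$ with $X\in\End(V^{\ot k})$ and $Y\in\End(V)$ span
$\End(V^{\ot(k+1)})$. The same is true for the mirror symmetry $R_{21}$.
\end{lemma}

\begin{proof}
Skew-invertibility means that $R=\sum a_\alpha\ot b_\alpha$ for two bases $(a_\alpha)$, $(b_\alpha)$ of $\End(V)$. This gives the first claim and is symmetric
in the two factors. Put $\mathcal E_j=\End(V^{\ot j})$. The maps $a\mapsto XaY$ span all linear operators on $\End(V)$, so $\mathcal E_jR_j\mathcal E_j$ spans
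$\mathcal E_{j+1}$. Also $\mathcal E_j$ commutes with $R_i$ for $i>j$. Therefore $\mathcal E_kR_k\cdots R_j\mathcal E_j$ and
$\mathcal E_kR_k\cdots R_{j+1}\mathcal E_{j+1}$ have the same span, and the second claim follows.
\end{proof}

Let $A^{(k)}=E_{(1^k)}$ be the skew-symmetrizer, and put $\Phi(u_1,\dots,u_k)=L_{\ov1}(u_1)\cdots L_{\ov k}(u_k)$.

\begin{definition}[\cite{GS,GSS}]\rm
The {\em elementary symmetric polynomials} are the series
$$
e_k(u)=\sum_{s\ge0}e_k[s]u^{-s}=\Tr_R\,A^{(k)}\Phi(u,q^{-2}u,\dots,q^{-2(k-1)}u).
$$
In the rational case the arguments are $u,u-1,\dots,u-k+1$. The subalgebra generated by all $e_k[s]$ is denoted by $\B(R)$.
\end{definition}

By (\ref{rel}), the matrix $\phi=\Phi$ satisfies the {\em exchange relations}
\be
R_i(u_i,u_{i+1})\,\phi=(s_i\phi)\,R_i(u_i,u_{i+1}), \label{exch}
\ee
where $s_i$ transposes the variables numbered $i$ and $i+1$. We shall also use the product rule
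\be
\Tr_R\big(A^{(k)}\Phi(\mathbf u)\big)\,\Tr_R\big(A^{(p)}\Phi(\mathbf v)\big)=\Tr_R\big((A^{(k)}\ot A^{(p)})\,\Phi(\mathbf u,\mathbf v)\big) \label{prod}
\ee
and its version with several factors. It is \cite[Lemma 3]{GSS}, whose proof uses only the braid relation and (\ref{tr}). Evenness is not needed for
commutativity either. Here is the fusion argument of \cite{GSS} in a short form.

\begin{proposition}\label{comm}
The algebra $\B(R)$ is commutative for every bi-rank.
\end{proposition}

\begin{proof}
Let $\mathbf u$ and $\mathbf v$ be the strings of arguments in $e_k(u)$ and $e_p(v)$, and let $A=A^{(k)}\ot A^{(p)}$. For consecutive members of a string,
$R_i(u_i,u_{i+1})=R_i-q$. Suppose that $\phi$ satisfies (\ref{exch}) within each of the two groups of variables and is regular at the strings. Then
$A\phi\,(R_i+q^{-1})=0$ there for all $i\ne k$, and so
\be
A\phi=A\phi A. \label{fus}
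\ee
Let $w$ be the permutation that interchanges the two groups. Multiplying the $R$-matrices along a reduced word of $w$, we get $\mathcal R$ with
$\mathcal R\,\Phi(\mathbf u,\mathbf v)=\Phi(\mathbf v,\mathbf u)\,\mathcal R$. By (\ref{YB}), $\Theta=R_w^{-1}\mathcal R$ satisfies (\ref{exch}) within each group,
and so does $\Theta^{-1}$. Write $\Phi=\Phi(\mathbf u,\mathbf v)$. By (\ref{prod}), (\ref{fus}) and cyclicity,
$$
e_p(v)e_k(u)=\Tr_R(A\Theta\Phi\Theta^{-1})=\Tr_R(A\Theta^{-1}A\Theta A\Phi)=\Tr_R(A\Phi)=e_k(u)e_p(v).
$$
The denominators that occur are harmless, since nonzero polynomials in $u^{-1},v^{-1}$ are not zero divisors on formal series.
\end{proof}

\section{Spin chain realization of braided Yangians}

In this section and the next, $R$ is a Hecke symmetry. We write $L(u)=I+\om M(u)$, so that the formulas keep their meaning at $q=1$. The algebra $\Y=\Y(R)$ is
graded by $\deg M[r]=r$. It is also filtered by the spans $F_k$ of the products of at most $k$ generators.

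Consider copies $V_N\ot\dots\ot V_1\ot V_0$ of $V$, numbered from right to left. The last one is the matrix space of $L(u)$, and ``entries'' are taken in this
space. Let $\si_i$ be $R$ acting in $V_{i+1}\ot V_i$. For $i<j$ put
$$
\si_{ij}=\si_{j-1}\cdots\si_{i+1}\si_i\si_{i+1}\cdots\si_{j-1}=\si_i\cdots\si_{j-2}\si_{j-1}\si_{j-2}\cdots\si_i .
$$
On the chain, $H_k$ acts through $\si_1,\dots,\si_{k-1}$, so that $J_j=\sum_{1\le i<j}\si_{ij}$.

Let $\cP_N=\End(V_N\ot\dots\ot V_1)[z_1,\dots,z_N]$, so that $\cP_k\subset\cP_N$ for $k\le N$. For $1\le i<N$ define operators on $\cP_N$ by
\be
T_i\psi=(s_i\psi)\si_i+\om z_{i+1}\frac{\psi-s_i\psi}{z_{i+1}-z_i},\qquad \Delta_i\psi=\si_iT_i\psi. \label{DL}
\ee
Put $\Sigma_k=1+\Delta_k+\Delta_{k+1}\Delta_k+\dots+\Delta_{N-1}\cdots\Delta_k$, with $\Sigma_k=0$ for $k>N$. Let $\cS_N\subset\cP_N$ be the subalgebra defined by
\be
(z_{i+1}\si_i^{-1}-z_i\si_i)\,\phi=(s_i\phi)\,(z_{i+1}\si_i^{-1}-z_i\si_i),\qquad 1\le i<N. \label{S}
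\ee
Equivalently, $T_i\phi=\si_i\phi$. Two rules follow at once from the definitions:
\be
\Delta_i(\psi\phi)=(\Delta_i\psi)\phi\quad(\phi\in\cS_N),\qquad \Delta_i(\psi\chi)=\psi\,\Delta_i\chi\quad(\psi\in\cP_k,\ i>k). \label{rules}
\ee
For $\psi\in\cP_k$ put $\langle\psi\rangle_N=\Sigma_1\cdots\Sigma_k\psi$, which is $0$ for $N<k$. For $N=k$ the product $\Sigma_1\cdots\Sigma_k$ contains one
reduced word for each permutation. Hence
\be
\langle\phi\rangle_k=\Omega_k\,\phi\qquad\text{for }\phi\in\cS_k. \label{Om}
\ee

\begin{lemma}\label{chain}
The formula
\be
\pi_N(L(u))=\si_0(u,z_1)\si_1(u,z_2)\cdots\si_{N-1}(u,z_N)\,\si_{N-1}\cdots\si_1\si_0 \label{pi}
\ee
defines a graded homomorphism $\pi_N:\Y\to\cS_N$, and $\pi_N|_{z_N=0}=\pi_{N-1}$. Moreover, $\pi_N(M(u))=\theta_1+\dots+\theta_N$, where
$$
\theta_j=\frac{z_j}{z_j-u}\,\si_0(u,z_1)\cdots\si_{j-2}(u,z_{j-1})\,\si_{j-1}\cdots\si_0,\qquad \theta_{j+1}=\Delta_j\theta_j .
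$$
\end{lemma}

\begin{proof}
The relation (\ref{rel}) can be written as $R(u,v)L_1(u)RL_1(v)=L_1(v)RL_1(u)R(u,v)$. Add a copy of $V$ to the right of $V_0$, and let $\si$ be $R$ acting in
$V_0$ and this copy. Write the right side of (\ref{pi}) as $\mathbf L(u)=\si_0(u,z_1)K(u)\si_0$. The matrix $K$ commutes with $\si$, and by induction it satisfies
the relation with $\si_0$ in the role of $R$. We have
$$
\mathbf L(u)\,\si\,\mathbf L(v)=\si_0(u,z_1)\si(v,z_1)\,K(u)\si_0K(v)\,\si\si_0 .
$$
The factor $\si(u,v)$ passes through this product from left to right, exchanging $u$ and $v$. One uses first (\ref{YB}), then the relation for $K$, then the
braid relation. In the same way $\si_i(z_{i+1},z_i)$ passes through (\ref{pi}), exchanging $z_i$ and $z_{i+1}$. This gives (\ref{S}).

Put $\gamma_j=z_j/(z_j-u)$. Then $\si_{j-1}(u,z_j)=\si_{j-1}^{-1}+\om\gamma_j$. This yields $\pi_j(L)-\pi_{j-1}(L)=\om\theta_j$ and the claim about $z_N=0$.
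Finally, $T_j\gamma_j=\gamma_{j+1}\si_j(u,z_j)$, whence
$$
\Delta_j(\gamma_j\si_{j-1})=\gamma_{j+1}\,\si_j\si_{j-1}\si_j(u,z_j)=\gamma_{j+1}\,\si_{j-1}(u,z_j)\si_j\si_{j-1}.
$$
The other factors of $\theta_j$ commute with $\si_j$ and do not involve $z_j,z_{j+1}$. So $\Delta_j\theta_j=\theta_{j+1}$.
\end{proof}

Writing the monodromy matrix as such a sum is a trigonometric version of an identity familiar from the Drinfeld functor, cf.\ \cite{KN}.

\begin{lemma}\label{gen}
{\rm (a)} For each $\psi\in z_1\cdots z_k\cP_k$ there is $a\in\Y$ with $\pi_N(a)=\langle\psi\rangle_N$ for all $N$.

{\rm (b)} If an operator in $V_N\ot\dots\ot V_1$ commutes with $\sum_{j=1}^N\si_{0j}$, or with $J_{N+1}$, then it belongs to $\ov H_N$.
\end{lemma}

\begin{proof}
(a) We use induction on $k$, the case $k=0$ being trivial. Since $\pi_N(M)=\theta_1+\dots+\theta_k+\Sigma_{k+1}\theta_{k+1}$ for $N\ge k$, the rules (\ref{rules}) give
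\be
\langle\psi\rangle_N\,\pi_N(M(u))=\langle\psi(\theta_1+\dots+\theta_k)\rangle_N+\langle\psi\theta_{k+1}\rangle_N \label{mackey}
\ee
for all $N$. The first bracket on the right is of level $k$ and the second of level $k+1$. So the claim holds for the entries of all coefficients of
$\psi\theta_{k+1}$. The coefficient of $u^{-r}$ in $\theta_{k+1}$ is
$$
-z_{k+1}^r\,\si_k\cdots\si_1\si_0\si_1^{-1}\cdots\si_k^{-1}
$$
plus terms of lower positive degree in $z_{k+1}$. By Lemma \ref{span}, the entries of this product of $\si$'s, multiplied on the left by operators in the first
$k$ sites, span all operators in $k+1$ sites. Induction on $r$ completes the step.

(b) The entries of $\sum_j\si_{0j}$ lie in $\cS_N$, and $\si_{0,j+1}=\Delta_j\si_{0j}$. So the same induction applies with $\si_{0j}$ in place of $\theta_j$ and
with constant $\psi$. It shows that these entries generate a unital algebra containing all $\langle\psi\rangle_N$. By (\ref{Om}) this algebra contains the
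commutant of $\ov H_N$, and the double centralizer theorem applies. For $J_{N+1}$, apply this result to $R_{21}$.
\end{proof}

\begin{proposition}\label{faith}
{\rm (a)} The map $\pi_N$ is injective on the component $\Y_d$ for $N\ge d$.

{\rm (b)} Put $x_i=u_i^{-1}$. For a linear form $\xi$ on $F_k\Y_d/F_{k-1}\Y_d$, let $\phi_\xi(x)$ be its value on the degree $d$ part of
$M_{\ov1}(u_1)\cdots M_{\ov k}(u_k)$. Then $\xi\mapsto\phi_\xi$ is a bijection onto the space of homogeneous matrix polynomials of degree $d$ that are divisible
by $x_1\cdots x_k$ and satisfy {\rm(\ref{exch})}.
\end{proposition}

\begin{proof}
By Lemma \ref{span}, the map $X\ot Y\mapsto XY_{\ov{k+1}}$ from $\End(V^{\ot k})\ot\End(V)$ to $\End(V^{\ot(k+1)})$ is surjective, hence bijective. So the entries
of the matrices $M_{\ov1}[r_1]\cdots M_{\ov k}[r_k]$ span all products of $k$ generators, and $\phi_\xi$ determines $\xi$. It satisfies (\ref{exch}) because $\Phi$ does.

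In the variables $x_i$, the relations (\ref{exch}) are (\ref{S}) with $R_i$ in place of $\si_i$. Conjugation by the half twist takes $R_i$ to $R_{k-i}=\si_i$. So
the space in (b) has the same dimension $\nu_{k,d}$ as the degree $d$ part of $z_1\cdots z_k\cS_k$. We obtain $\dim\Y_d\le\sum_{k\le d}\nu_{k,d}$.

Conversely, let $\phi\in z_1\cdots z_k\cS_k$. By Lemma \ref{gen}(a) and (\ref{Om}), some $a\in\Y$ has $\pi_k(a)=\phi$ and $\pi_j(a)=0$ for $j<k$. Since $\pi_k$ is a
specialization of $\pi_N$, we get $\dim\pi_N(\Y_d)\ge\sum_{k\le d}\nu_{k,d}$. Hence all these inequalities are equalities.
\end{proof}

\section{Maximality of Bethe subalgebra}

Let $a\in\Y_d$ be nonzero and take $N=d+1$. The {\em leading term} of $a$ is the term $c\,z^\mu$ of $\pi_N(a)$ whose monomial is lexicographically largest, with
$z_1>z_2>\cdots$. The next lemma shows that $\mu$ is a partition, so a larger $N$ gives the same leading term. We denote the conjugate partition by $\mu'$.

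\begin{lemma}\label{lead}
The exponent $\mu$ is a partition of $d$. If $a$ commutes with $e_1(u)$, then $c$ is a linear combination of the idempotents
\be
E_{\la^{(1)}}E_{\la^{(2)}}\cdots,\qquad \la^{(r)}\vdash\mu'_r,\quad \la^{(1)}\supseteq\la^{(2)}\supseteq\cdots,\quad \la^{(1)}\text{ in the hook}. \label{chains}
\ee
\end{lemma}

\begin{proof}
Fix $i$. Let $f(z_i,z_{i+1})$ be the part of $\pi_N(a)$ in which all other variables have the same exponents as in $z^\mu$. It is homogeneous, satisfies the
$i$-th relation (\ref{S}), and has degree $\mu_i$ in $z_i$. Compare the highest terms in $z_i$ on the two sides of (\ref{S}). We see that $s_if$ also has degree
$\mu_i$ in $z_i$, so $\mu_i\ge\mu_{i+1}$. We also see that
\be
\si_ic=c\si_i\qquad\text{if }\mu_i=\mu_{i+1}. \label{ci}
\ee
Let $\ell=\mu'_1<N$. Since $c$ is a coefficient of $\pi_\ell(a)$, it acts only in the first $\ell$ sites.

Now suppose that $a$ commutes with $e_1(u)$. Then $\pi_N(a)$ commutes with the rational function $\pi_N(e_1(u))$. Fix $j\le N$ and substitute $z_i=t^{w_i}$ and
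$u=t^w$, where $w_1\gg\dots\gg w_N\gg w_{N+1}=0$ and $w_j>w>w_{j+1}$. Let $t\to\infty$. After rescaling, $\pi_N(a)$ tends to $c$. The factor $\si_{i-1}(u,z_i)$
tends to $\si_{i-1}$ for $i\le j$ and to $\si_{i-1}^{-1}$ for $i>j$. Thus $\pi_N(L(u))$ tends to $Y_0$, where
$$
Y_i=\si_i\cdots\si_{j-1}\si_{j-1}\cdots\si_i=I+\om\sum_{i<l\le j}\si_{il},\qquad Y_j=I .
$$
From $Y_i=\si_iY_{i+1}\si_i^{-1}+\om\si_iY_{i+1}$ and (\ref{tr}) we get $\Tr_{R(i)}Y_i=\Tr_{R(i+1)}Y_{i+1}+\om Y_{i+1}$. Hence
$$
\Tr_{R(0)}Y_0=(\Tr\,C+j\om)\,I+\om^2(J_1+\dots+J_j).
$$
So $c$ commutes with $J_1,\dots,J_N$.

By Lemma \ref{gen}(b) we have $c\in\ov H_\ell$, and therefore $c=\sum c_{\sf t}E_{\sf t}$. Any two standard fillings of a skew shape are connected by exchanges of
consecutive entries. So, by (\ref{ci}), $c_{\sf t}$ depends only on the shapes $\la^{(r)}$ occupied in ${\sf t}$ by the entries $1,\dots,\mu'_r$. The sum of the
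$E_{\sf t}$ with given shapes is the idempotent (\ref{chains}).
\end{proof}

The idempotents (\ref{chains}) with a given $\mu$ are nonzero and orthogonal. A chain $\la^{(1)}\supseteq\la^{(2)}\supseteq\cdots$ is the sequence of level sets of a
plane partition, and the hook condition is the pit condition. Thus the degree $d$ component of the centralizer of $e_1(u)$ has dimension at most $\pp_{m|n}(d)$.

For the lower bound we use the {\em standard} symmetry $R'$ of bi-rank $(m'|n')$. It acts on the row vectors $v_a\ot v_b$, $1\le a,b\le m'+n'$, as follows. The
vector $v_a\ot v_a$ is multiplied by $q$ if $a\le m'$ and by $-q^{-1}$ otherwise. For $a<b$,
$$
v_a\ot v_b\mapsto v_b\ot v_a,\qquad v_b\ot v_a\mapsto v_a\ot v_b+\om\,v_b\ot v_a .
$$
Its matrix $C$ is diagonal, with nonzero entries $C_a$.

\begin{lemma}\label{indep}
If $m'\ge d$, the monomials of degree $d$ in the elements $e_k[s]$, $1\le k\le s$, are linearly independent in $\Y(R')$.
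\end{lemma}

\begin{proof}
Suppose there is a nontrivial relation between the monomials $e_{k_1}[s_1]\cdots e_{k_p}[s_p]$. Let $k$ be the largest value of $k_1+\dots+k_p$ in it. Let $\phi(x)$ be
a polynomial solution of (\ref{exch}) divisible by $x_1\cdots x_k$. By Proposition \ref{faith}(b), its degree $d$ part defines a form $\xi$, which kills the
monomials with $\sum k_i<k$. By (\ref{prod}), the value of $\om^{-k}\xi$ on a monomial with $\sum k_i=k$ is the coefficient of $t_1^{s_1}\cdots t_p^{s_p}$ in
\be
\Tr_R\,A\,\phi(t_1,q^2t_1,\dots,q^{2k_1-2}t_1,\ t_2,q^2t_2,\dots),\qquad A=A^{(k_1)}\ot\dots\ot A^{(k_p)}. \label{val}
\ee

We now choose $\phi$. Use (\ref{DL}) with $R'_i,x_i$ in place of $\si_i,z_i$. Together with multiplication by the $x_j$, the operators $T_i$ make the space of
row vectors $V^{\ot k}[x]$ the right module induced from $V^{\ot k}$ to the polynomial part of the affine Hecke algebra. The solutions of (\ref{exch}) are its
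endomorphisms. This module is a direct sum over words $\mathbf a=(a_1\le\dots\le a_k)$. The summand generated by $v_{\mathbf a}=v_{a_1}\ot\dots\ot v_{a_k}$ is induced from a
character of the corresponding Young subalgebra.

Take any $\Lambda_a(x)\in x\C[x]$, with $\Lambda_a=0$ for $a>m'$, and put $\Lambda_{\mathbf a}=\prod_j\Lambda_{a_j}(x_j)$. This polynomial commutes with the Young
subalgebra. So $v_{\mathbf a}\mapsto\Lambda_{\mathbf a}v_{\mathbf a}$ extends to an endomorphism $\phi$, divisible by $x_1\cdots x_k$. Applying the $T_i$, we find for
every word $\mathbf b$ that $v_{\mathbf b}\phi$ equals $\Lambda_{\mathbf b}v_{\mathbf b}$ plus multiples of rearrangements of $\mathbf b$ with fewer inversions.

By (\ref{fus}), the expression (\ref{val}) is the trace of $C_1\cdots C_k\phi$ on the row space of $A$. Only words in the letters $a\le m'$ contribute. This part of the
row space has a basis whose terms with most inversions are the words that strictly decrease in each of the $p$ blocks. Hence (\ref{val}) equals
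$\prod_i\varepsilon_{k_i}(t_i)$, where
$$
\varepsilon_r(t)=\sum_{m'\ge a_1>\dots>a_r\ge1}\ \prod_{j=1}^rC_{a_j}\Lambda_{a_j}(q^{2j-2}t).
$$
We have obtained a nontrivial polynomial relation between the coefficients $\varepsilon_r[s]$, $r\le s\le d$, valid for all $\Lambda$.

Give $\Lambda_a$ the weight $a$. The part of $\varepsilon_r$ of lowest weight is a nonzero multiple of
$\Lambda_r(t)\Lambda_{r-1}(q^2t)\cdots\Lambda_1(q^{2r-2}t)$. Its coefficient at $t^s$ is a nonzero multiple of $\Lambda_r[s-r+1]\prod_{a<r}\Lambda_a[1]$, plus terms
involving only the $\Lambda_a$ with $a<r$ and earlier coefficients of $\Lambda_r$. These lowest parts are algebraically independent. Hence so are the
$\varepsilon_r[s]$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $R$ be a skew-invertible Hecke symmetry of bi-rank $(m|n)$.
\begin{enumerate}
\item[\rm1.] The centralizer of $e_1(u)$ in $\Y(R)$ is $\B(R)$. In particular, $\B(R)$ is a maximal commutative subalgebra.
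\item[\rm2.] For each $\la\vdash k$ in the hook there is a unique $\beta_\la\in\B(R)$ of degree $k$ with leading term $E_\la z_1\cdots z_k$. The products
$\beta_{\la^{(1)}}\cdots\beta_{\la^{(r)}}$ with $r\ge0$ and $\la^{(1)}\supseteq\dots\supseteq\la^{(r)}\ne\emptyset$ in the hook form a basis of $\B(R)$. Thus
$\dim\B(R)_d=\pp_{m|n}(d)$.
\item[\rm3.] The elements $e_k[s]$ with $1\le k\le s$ generate $\B(R)$. If $n=0$, those with $k\le m$ are free generators.
\end{enumerate}
\end{theorem}

\begin{proof}
The centralizer is graded, and it contains $\B(R)$ by Proposition \ref{comm}. Fix $d$, put $N=d+1$, and let $R'$ be the standard symmetry of bi-rank
$(m+N|n+N)$. Then $H_N$ acts faithfully on the chain for $R'$. By universality, the elements $\pi_N(e_k[s])$ for $R$ and for $R'$ are images of the same elements of
$H_N[z_1,\dots,z_N]$.

By MacMahon's formula $\prod_s(1-t^s)^{-s}$, the number of monomials in Lemma \ref{indep} is the number of all plane partitions of $d$. This is exactly the upper
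bound given by Lemma \ref{lead} for $R'$. So for every chain $\la^{(1)}\supseteq\la^{(2)}\supseteq\cdots$ of total size $d$, some combination of these monomials has the
leading term $E_{\la^{(1)}}E_{\la^{(2)}}\cdots z^\mu$ in $H_N[z]$.

Take the same combination in $\Y(R)$. If $\la^{(1)}$ lies in the hook, this term survives and is again the leading one. So the span of the monomials in $\Y(R)$ has
dimension at least $\pp_{m|n}(d)$. By Lemma \ref{lead} it is the whole degree $d$ component of the centralizer. This proves claim 1, the first part of claim 3 and
the existence of $\beta_\la$.

The element $\beta_\la$ is unique because $(1^k)$ is the smallest partition of $k$. The leading terms of the products in claim 2 are
$E_{\la^{(1)}}\cdots E_{\la^{(r)}}z^\mu$, so these products form a basis. Finally, let $n=0$. Then $e_k=0$ for $k>m$, and the generating function of plane partitions
with at most $m$ rows is $\prod_{k=1}^m\prod_{s\ge k}(1-t^s)^{-1}$. Hence the remaining generators satisfy no relations.
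\end{proof}

The elements $\beta_\la$ are braided counterparts of the universal Pl\"ucker coordinates that Karp and Purbhoo \cite{KP} constructed in the group algebra of the
symmetric group.

\section{Braided Gaudin models and the center at the critical level}

From now on $R$ is involutive. Let $\G(R)$ be the algebra generated by the entries of the coefficients of $M(u)=\sum_{r\ge1}M[r]u^{-r}$, with the relations
\be
\big[M_{\ov1}[r],M_{\ov2}[s]\big]=\big(M_{\ov1}[r+s]-M_{\ov2}[r+s]\big)R. \label{cur}
\ee
This is the $q\to1$ limit algebra considered at the end of \cite[Section 4]{GSS}. Following Talalaev \cite{T}, we define its Bethe subalgebra to be generated by the
coefficients of the series
$$
h_k(u)=\Tr_R\,A^{(k)}(M_{\ov1}(u)-u\partial_u)\cdots(M_{\ov k}(u)-u\partial_u)\triangleright1 ,
$$
where $\triangleright1$ means that the operator is applied to the constant $1$. Since $A^{(2)}=(I-R)/2$, this subalgebra contains the coefficients of the quadratic
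Hamiltonian $\Tr_RM(u)^2$.

We need one observation, valid for any $q$ and any matrix $X$ with operator entries. For $i_1<\dots<i_p\le k$,
\be
\Tr_{R(1\dots k)}A^{(k)}X_{\ov{i_1}}\cdots X_{\ov{i_p}}={\rm const}\cdot\Tr_{R(1\dots p)}A^{(p)}X_{\ov1}\cdots X_{\ov p}. \label{drop}
\ee
Indeed, the two products of copies of $X$ are conjugate by a braid. This braid commutes with $A^{(k)}$, and $\Tr_{R(k)}A^{(k)}$ is proportional to $A^{(k-1)}$.

\begin{theorem}\label{gaudin}
For any skew-invertible involutive symmetry, Theorem {\rm\ref{main}} holds in $\G(R)$, with $h_k(u)$ in place of $e_k(u)$ and with the centralizer of
$\Tr_RM(u)^2$ in claim {\rm1}.
\end{theorem}

\begin{proof}
Set $q=1$ in Section 3. The formula of Lemma \ref{chain} becomes
$$
\pi_N(M(u))=\sum_j\frac{z_j}{z_j-u}\,\si_{0j}.
$$
It respects (\ref{cur}), by the identity $[(ja),(jb)]=((jb)-(ja))(ab)$ for transpositions. By (\ref{cur}), the matrix $M_{\ov1}(u_1)\cdots M_{\ov k}(u_k)$ satisfies
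$R_i\phi=(s_i\phi)R_i$ modulo $F_{k-1}$. With this reading of (\ref{exch}), Lemma \ref{gen} and Proposition \ref{faith} hold with the same proofs.

To prove commutativity, return for a moment to the Hecke case and let $\delta f(u)=f(q^{-2}u)$. By (\ref{drop}), the series
$$
\om^{-k}\,\Tr_R\,A^{(k)}(L_{\ov1}(u)\delta-1)\cdots(L_{\ov k}(u)\delta-1)\triangleright1
$$
are linear combinations of $1,e_1(u),\dots,e_k(u)$. Their universal images in $H_N[z]$ commute, as one sees from the standard symmetry of bi-rank $(m+N|n+N)$. We have
$\om^{-1}(L\delta-1)=M\delta+\om^{-1}(\delta-1)$. So these images are regular at $q=1$, where they become the universal images of the $h_k(u)$. By Proposition
\ref{faith}(a), the $h_k(u)$ commute.

In the limit used in Lemma \ref{lead}, $\pi_N(\Tr_RM(u)^2)$ tends to
$$
\Tr_{R(0)}(\si_{01}+\dots+\si_{0j})^2=j\,\Tr\,C\cdot I+2(J_1+\dots+J_j).
$$
So that lemma remains true. Finally, $h_k(u)\equiv\Tr_RA^{(k)}M_{\ov1}(u)\cdots M_{\ov k}(u)$ modulo $F_{k-1}$. Hence the proofs of Lemma \ref{indep} (without the factor
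$\om^{-k}$) and of Theorem \ref{main} apply.
\end{proof}

Let $R$ be the super-flip of $\C^{m|n}$. Then $\Tr_R$ is the supertrace. The substitution $M[r]_{ij}=(-1)^{\bar\imath}E_{ij}t^{-r}$, where $\bar\imath$ is the parity of
$i$, identifies $\G(R)$ with $U(t^{-1}gl(m|n)[t^{-1}])$. The center $\mathfrak z$ of the affine vertex superalgebra of $gl(m|n)$ at the critical level is a
supercommutative subalgebra of this algebra. Put $\hat M(x)=\sum_{r\ge1}M[r]x^{r-1}$. Molev and Ragoucy \cite{MR} proved that $\mathfrak z$ contains the coefficients of
the series
\be
\Tr_R\,A^{(k)}(\partial_x+\hat M_{\ov1}(x))\cdots(\partial_x+\hat M_{\ov k}(x))\triangleright1,\qquad k\ge1, \label{ber}
\ee
which arise from the expansion of the Berezinian.

\begin{corollary}\label{FF}
For all $m$ and $n$, the algebra $\mathfrak z$ is generated by the coefficients of the series {\rm(\ref{ber})}. Its character is $\sum_d\pp_{m|n}(d)\,t^d$.
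\end{corollary}

\begin{proof}
Put $u=x^{-1}$. Multiplication by $x^k$ turns the $j$-th factor of (\ref{ber}) into $M_{\ov j}(u)-u\partial_u-k+j$. By (\ref{drop}), the result is $h_k(u)$ plus a linear
combination of $1,h_1(u),\dots,h_{k-1}(u)$. So the series (\ref{ber}) generate the Bethe subalgebra, which is therefore contained in $\mathfrak z$. Then $\mathfrak z$
commutes with the even series $\Tr_RM(u)^2$, and Theorem \ref{gaudin} gives the opposite inclusion.
\end{proof}

\section{Bethe subalgebras in rational Yangians}

The rational Yangian is only filtered, and we reduce the problem for it to classical invariant theory. Let $\g=gl(m|n)$. The next statement was known for $n\le1$ in
the form concerning the associated graded algebra of $\mathfrak z$, see \cite{MM,AFN}.

\begin{proposition}\label{arcs}
Every $\g[[x]]$-invariant polynomial in the coefficients of $X(x)\in\g[[x]]$ is a polynomial in the coefficients of ${\rm Ber}(y-X(x))$, expanded at $y=\infty$.
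Equivalently, it is a polynomial in the coefficients of the series ${\rm str}\,A^{(k)}X_1(x)\cdots X_k(x)$.
\end{proposition}

\begin{proof}
Changing the parity if necessary, we assume $m\ge n$. Let $X',X''$ be the diagonal blocks of $X$, and put $G=\det(y-X')$ and $D=\det(y-X'')$.

{\em Step 1: restriction to the even part.} An invariant is determined by its restriction $f$ to block diagonal matrices. Indeed, suppose that $f=0$, and take the
component of the invariant of lowest degree in the odd variables. It is killed by the derivatives along $[\epsilon,{\rm diag}(X',X'')]$ for odd $\epsilon$. These are all
odd directions when $X'(0)$ and $X''(0)$ have no common eigenvalue, so the component vanishes.

Generic $X'$ and $X''$ are conjugate over $\C[[x]]$ to companion matrices. So $f$ is a polynomial in the coefficients of $G$ and $D$. Write $G=QD+W$ with $\deg_yW<n$.
We must express $f$ through the coefficients of $Q$ and of $W/D$.

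{\em Step 2: odd invariance.} Suppose that $D=\prod_j(y-b_j(x))$ with distinct $b_j(0)$. Write
$$
G/D=Q+\sum_j\frac{\rho_j}{y-b_j},
$$
and use $(Q,\rho,b)$ as coordinates. We claim that the derivative of $f$ along a variation $\delta b_j=g\in\C[[x]]$ has the form
\be
\partial_{b_j}f\,[g]=\kappa_j[g\rho_j]. \label{odd}
\ee
Here $\kappa_j$ is a linear form whose coefficients are polynomial in those of $Q,\rho,b$ and in the $(b_i(0)-b_l(0))^{-1}$.

Let $\mathbf e_i$ be the coordinate columns and $w(b)=(1,b,\dots,b^{m-1})^{\sf T}$. Take $X''={\rm diag}(b_1,\dots,b_n)$, and let $X'$ be the companion matrix with
$(b-X')w(b)=G(b)\mathbf e_m$. Let $X$ have the lower left block $\eta'\mathbf e_j\mathbf e_1^{\sf T}$ and zero upper right block. Let $\epsilon$ consist of the upper right block
$\eta\,g\,w(b_j)\mathbf e_j^{\sf T}$. Here $\eta,\eta'$ are odd parameters. The nonzero blocks of $[\epsilon,X]$ are
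$$
\delta X'=\eta\eta' g\,w(b_j)\mathbf e_1^{\sf T},\qquad \delta X''=\eta\eta' g\,\mathbf e_j\mathbf e_j^{\sf T},\qquad\text{and}\qquad \eta\,g\,G(b_j)\mathbf e_m\mathbf e_j^{\sf T}.
$$
By invariance, the derivative of $f$ along $(\delta X',\delta X'')$ is a linear form in $gG(b_j)=g\rho_j\,\partial_yD(b_j)$. Omitting $\eta\eta'$, along this direction we have
$$
\delta G=-g\,\frac{G(y)-G(b_j)}{y-b_j},\qquad \delta D=-\frac{gD}{y-b_j},\qquad \delta(G/D)=\frac{g\,G(b_j)}{(y-b_j)D}.
$$
Thus $\delta Q=0$, $\delta b_i=\delta_{ij}g$, and every $\delta\rho_i$ is a multiple of $g\rho_j$. This proves (\ref{odd}).

The property (\ref{odd}) passes to the coefficient of each monomial in $Q$, and to homogeneous components. So we may assume that $f$ depends only on $W$ and $D$, has
degree $p\ge1$ in $W$, and has weight $d$. (A coefficient of $x^r$ has weight $r$.) The case $p=0$ is immediate, since $f$ is then constant by (\ref{odd}).

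{\em Step 3: local cohomology.} Let $\cD$ be the affine space of polynomials $D$ that are monic of degree $n$ in $y$ and have degree at most $p+d$ in $x$. A polynomial of
weight $d$ is determined by its values for $D\in\cD$. Put $\mathcal M=\cO(\cD)[x,y]/(D)$. The pairing $\varphi\mapsto{\rm Res}_x{\rm Res}_y\,\varphi W/D$ identifies the
polynomials of degree $p$ in $W$ with
$$
S^p(\mathcal M[x^{-1}]/\mathcal M)=H^p_0(\Lambda^p\mathcal M).
$$
The tensor powers are taken over $\cO(\cD)$, and $H_0^p$ is local cohomology at the origin over $\C[x_1,\dots,x_p]^{S_p}$. The exterior power appears because $S_p$ acts on
top local cohomology with a sign. We have to show that $f$ lies in the image of $H_0^p(\Lambda^p\C[x,y])$. A preimage can then be chosen of weight $d$.

Let $\Hilb$ be the Hilbert scheme of subschemes $Z\subset\C^2$ of length $p$. It is smooth of dimension $2p$. Let $\cO(1)$ be the line bundle with fibers $\Lambda^p\cO_Z$,
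and let $\cN\subset\Hilb$ be the locus where $x$ is nilpotent on $\cO_Z$. We use two known results.
\begin{itemize}
\item $H^0(\Hilb,\cO(1))=\Lambda^p\C[x,y]$, and the higher cohomology vanishes \cite{Ha}. Hence $H^p_\cN(\Hilb,\cO(1))=H^p_0(\Lambda^p\C[x,y])$.
\item The locus $\cN_\nu\subset\cN$ where $x$ has Jordan type $\nu\vdash p$ is an affine space of dimension $p$. These are the cells of \cite{ES}.
\end{itemize}
Let $U\subset\Hilb$ be the open set where $\cO_Z$ is spanned by the $x^ay^b$ with $b<n$. Then $\cN\cap U$ is the union of the cells $\cN_\nu$ for which $\nu$ has at most $n$
parts. Each cell is smooth, affine and of codimension $p$. So the cohomology of a locally free sheaf with support in a cell, and hence in a locally closed union of cells, is
concentrated in degree $p$. It follows that $H^p_\cN(U,-)$ is exact on locally free sheaves, and that the restriction
\be
H^p_\cN(\Hilb,\cO(1))\to H^p_\cN(U,\cO(1)) \label{onto}
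\ee
is surjective.

{\em Step 4: descent.} Let $\cX$ be the variety of pairs $(Z,D)\in\Hilb\times\cD$ with $D|_Z=0$. It is an affine bundle over $U$. The natural map
$\Lambda^p\mathcal M\to H^0(\cX,\cO(1))$ sends $f$ to a class $[f]\in H^p_\cN(\cX,\cO(1))$, with support in the preimage of $\cN$. By the exactness just noted, a class comes
from $U$ if its differential along the fibers of $\cX\to U$ vanishes.

Let $\cX^\circ\subset\cX$ be the open set where $D(0,y)$ has simple roots. It meets the preimage of every cell in $U$: take $Z$ to be the union of the schemes
$\{x^{\nu_j}=0,\ y=b_j\}$ with distinct constants $b_j$. So the rest of the preimage of $\cN$ has codimension greater than $p$. Therefore restriction to $\cX^\circ$ is
injective on $H^p_\cN$ of any vector bundle, and we may compute the differential there.

Pass to the finite \'etale cover that orders the roots of $D(0,y)$. In the formal neighborhood of the preimage of $\cN$, the subscheme $Z$ is a disjoint union of schemes
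$\{P_j(x)=0,\ y=b_j(x)\}$, where the $P_j$ are monic of degrees $p_j$ and $\sum p_j=p$. Trivialize $\cO(1)$ by the bases $1,x,\dots,x^{p_j-1}$ of their coordinate rings. Then
$[f]$ is just the collection of the components of $f$ of degrees $(p_1,\dots,p_n)$ in $(\rho_1,\dots,\rho_n)$. In particular, $[f]$ determines $f$.

Along a fiber the $P_j$ and the trivialization are constant, and $\delta b_j$ is a multiple of $P_j$. Polarize $\partial_{b_j}f[g]$ in $\rho_j$. Let $x_0$ act by multiplying $g$
by $x$, and let $x_1,\dots,x_{p_j}$ act in the same way on the copies of $\rho_j$. Replacing $g$ by $P_jg$ then amounts to applying $\prod_i(x_0-x_i)$. By (\ref{odd}), the
polarized form is a sum of terms, each of which involves $g$ only through its product with one copy of $\rho_j$. Such a term is killed by the corresponding factor
$x_0-x_i$. So the differential vanishes and $[f]$ comes from $U$. By (\ref{onto}) it comes from $H^p_0(\Lambda^p\C[x,y])$, as required.
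\end{proof}

\begin{theorem}\label{rat}
Let $R$ be a skew-invertible involutive symmetry of any bi-rank. An element of the rational Yangian $\Y(R)$ belongs to $\B(R)$ if and only if it commutes with $e_1(u)$ and
with the entries of $L[1]$. So $\B(R)$ is maximal commutative in the centralizer of $L[1]$.
\end{theorem}

\begin{proof}
Formula (\ref{pi}) with the rational $R$-matrix defines a homomorphism $\pi_N:\Y(R)\to\cP_N$, by the same proof. It reads
$$
\pi_N(L(u))=\Big(I-\frac{\si_{01}}{u-z_1}\Big)\cdots\Big(I-\frac{\si_{0N}}{u-z_N}\Big).
$$
We use the notation of Section 3 at $q=1$. Thus $\cS_k$ consists of the symmetric elements of $\cP_k$, and $\langle\psi\rangle_N$ is the sum of $\psi$ over all placements at
$k$ distinct sites.

Give the entries of $L[r+1]$ the bidegree $(r,1)$, and filter $\Y(R)$ by the lexicographic order on bidegrees. The top degree part of $\pi_N(L[r+1])$ is
$-\sum_jz_j^r\si_{0j}$. Let $a$ have bidegree at most $(d,k)$. By the computation (\ref{mackey}), the degree $d$ part of $\pi_N(a)$ is
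$$
\bar a_N=\sum_{j\le k}\langle\psi_j\rangle_N,
$$
with unique $\psi_j\in\cS_j$ independent of $N$. Call $\psi=\psi_k$ the {\em symbol} of $a$. As in Lemma \ref{gen}, every element of $\cS_k$ of degree $d$ is a symbol. The
matrices $L_{\ov1}[r]$ and $L_{\ov2}[s]$ commute modulo lower terms. So the dimension count of Proposition \ref{faith} shows that the symbol identifies the $(d,k)$ quotient of
the filtration with the degree $d$ part of $\cS_k$.

In particular, the maps $\pi_N$ are jointly injective. Since $\pi_N(\B(R))\subset\ov H_N[z]$ and $\pi_N(L[1])=-\sum_j\si_{0j}$, the algebra $\B(R)$ commutes with $L[1]$.

Conversely, let $a$ commute with $L[1]$ and $e_1(u)$. By Lemma \ref{gen}(b) we have $\bar a_N\in\ov H_N[z]$ for all $N$, and so $\psi_j\in\ov H_j[z]$. Up to scalars and terms of
lower homogeneous degree, $\pi_N(e_1(u))$ equals $\sum_{i<j}\si_{ij}/((u-z_i)(u-z_j))$. Taking the residue at $u=z_N$, we get
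$$
\Big[\sum_{i<N}\frac{\si_{iN}}{z_N-z_i},\ \bar a_N\Big]=0 .
$$
Put $N=k+1$. The same identity holds for every subset of sites containing the last one. By inclusion and exclusion, the sum of those terms that involve all the sites
$1,\dots,k$ also vanishes. The nonzero such terms come from $\psi$ placed at $1,\dots,k$, or at these sites with $i$ replaced by $k+1$. We obtain
$$
\sum_{i=1}^k\Big[\si_{i,k+1},\ \frac{\psi-\psi|_{z_i=z_{k+1}}}{z_i-z_{k+1}}\Big]=0 .
$$
Let $\partial_i$ be the operator $z_i^s\mapsto z_i^{s-1}$ for $s>0$, $1\mapsto0$. Expanding in $z_{k+1}$ gives
\be
\sum_{i=1}^k[\si_{i,k+1},\,\partial_i^r\psi]=0 \label{inv}
\ee
for $r\ge1$. This also holds for $r=0$, because $\psi\in\ov H_k[z]$.

The equations (\ref{inv}) are written in $\ov H_{k+1}[z]$, which depends only on the bi-rank. So $\psi$ also solves them for the super-flip. In that case $\cS_k=S^k(\g[z])$ is the
space of polynomials of degree $k$ on $\g[[x]]$, and (\ref{inv}) expresses invariance under $\g x^r$. By Proposition \ref{arcs}, $\psi$ is a polynomial in the coefficients of the
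series ${\rm str}\,A^{(l)}X_1(x)\cdots X_l(x)$.

Up to sign, these coefficients are the symbols of the coefficients of
$$
\Tr_R\,A^{(l)}(L_{\ov1}(u)\tau-1)\cdots(L_{\ov l}(u)\tau-1)\triangleright1,\qquad \tau f(u)=f(u-1).
$$
Indeed, to top order $L\tau-1$ is $(L-I)-\partial_u$, and the terms with derivatives contain fewer generators. By (\ref{drop}), these series have coefficients in the Bethe
subalgebra. By universality, their symbols are the same for $R$ and for the super-flip. Hence some $b\in\B(R)$ of bidegree at most $(d,k)$ has the symbol $\psi$. Then $a-b$
has lower bidegree, and induction finishes the proof.
\end{proof}

\begin{remark}\rm
The condition on $L[1]$ cannot be dropped if $\dim V>1$. The entries of $L[1]$ commute with $\B(R)$, but under $\pi_1$ they span $\End(V)$, whereas $\pi_1(\B(R))$ is scalar.

Proposition \ref{arcs} also shows that the associated graded algebra of $\mathfrak z$ is generated by the symbols of the coefficients of (\ref{ber}). Restriction to diagonal
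matrices therefore identifies it with the algebra of affine supersymmetric polynomials of \cite{MM}. By Corollary \ref{FF}, the Hilbert series of this algebra is
$\sum_d\pp_{m|n}(d)\,t^d$, as conjectured by Molev and Mukhin.
\end{remark}

\end{document}
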